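\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\langle #1\rangle_\lambda}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Supersonic cracks in a square lattice\\ with a nonlinear cohesive law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider anti-plane motions of an infinite square lattice in which two harmonic half-crystals are held together by
bonds with a nonlinear cohesive law. We prove that a steadily running crack exists at every remote stress between zero
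and the strength of these bonds, and that every such crack is faster than sound. The law may be any odd, integrable
Lipschitz function which rises to a single peak, then decays, and is nowhere stiffer than the bulk. There is no damping
and no small parameter. The proof uses the Leray--Schauder degree. We also give an explicit upper bound for the speed
of cracks without incoming waves, and determine their set of speeds exactly for the bilinear law.
\end{abstract}

\section{Introduction}

This article is concerned with the infinite system of advance-delay equations
\begin{equation}\label{eq:tw}
  U_n''-\Delta_\tau U_n=S_n-S_{n-1},\qquad n=1,2,\dots,
\end{equation}
on $\RR$. Here $\Delta_\tau U(t):=U(t+\tau)-2U(t)+U(t-\tau)$, and
\begin{equation*}
  S_0:=f(2U_1),\qquad S_n:=U_{n+1}-U_n\quad\text{for }n\ge1.
\end{equation*}
The function $f$ is the force in a bond that can break: it increases to a maximum $\sigma_*$ and then decays to zero.
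The shift $\tau>0$ is one of the unknowns.

In short, we prove that for every $\sigma\in(0,\sigma_*)$ there is a solution of~\eqref{eq:tw} which describes a crack
running with constant speed $c=1/\tau$ into a crystal under the stress $\sigma$. This speed necessarily exceeds the
speed of sound, which is $1$. Apart from its shape, the main requirement on $f$ is $f'\le1$. In particular, $f$ may be
smooth and far from any piecewise linear function.

The mathematical difficulties come from several sides. The system is conservative, $f$ is not monotone, and neither a
comparison principle nor a small parameter is available. The profiles are unbounded, and they resonate with a whole
band of lattice waves, which the crack radiates.

The physical model is a square lattice of unit masses with out-of-plane displacements $u_{m,n}$, $(m,n)\in\ZZ^2$.
Nearest neighbours are joined by linear springs of unit stiffness, except that the bonds between the rows $n=0$ and
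$n=1$ exert the force $f(u_{m,1}-u_{m,0})$. The crack is thus confined to a weak plane, as is customary in studies of
very fast fracture~\cite{AG,GJM}. For motions with $u_{m,n}(t)=-u_{m,1-n}(t)=U_n(t-m/c)$, Newton's equations
become~\eqref{eq:tw}, and $w:=2U_1$ is the opening of a bond on the weak plane.

In classical fracture mechanics an anti-plane crack cannot outrun the shear waves, and a tensile crack cannot outrun the
Rayleigh waves~\cite{Freund}. A cohesive law alone does not remove this barrier. For two continuous half-planes, $c>1$
and no incoming waves, the opening would obey
\begin{equation*}
  \tfrac12\sqrt{1-c^{-2}}\;w'=\sigma-f(w),
\end{equation*}
and no orbit of this equation leaves the intact state. Nevertheless, tensile cracks faster than the shear waves have
been observed in rubber and in gels~\cite{PDMS,WSF}, and lattice models have been central to their interpretation; see
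the survey~\cite{BFM}.

The analytical theory of running cracks in lattices begins with Slepyan~\cite{Sl81,Sl02}; see also~\cite{MG}. It
concerns bonds that are linear until they snap, so that the Wiener--Hopf method applies. The consistency of the
resulting formulae with the breaking criterion is usually checked numerically. Supersonic solutions of this type are
discussed in~\cite{Sl02,Kessler,Marder}. Simulations have linked supersonic motion to a stiffening of the material at
large strain~\cite{BAG,GJ}. The work closest to ours is that of Guozden, Jagla and Marder~\cite{GJM}, who found
supersonic cracks along weak interfaces of snapping bonds also without stiffening or dissipation. For smooth force laws
the Wiener--Hopf method is not available; steady cracks in damped strips were computed numerically by Kessler and
Levine~\cite{KL}. Rigorous results for such laws concern equilibria~\cite{BHO1,BHO2,Qian} and quasi-static
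evolution~\cite{BFS}.

As far as we know, the existence of a steadily running crack in a two-dimensional Hamiltonian lattice with a smooth
bond law has remained open, at any speed. Nor was it clear whether supersonic cracks in a harmonic crystal depend on the
abruptness of bond failure. Theorem~\ref{thm:main} settles both questions for the weak-plane model. We do not discuss
uniqueness or stability, nor the failure of bonds off the weak plane, which can lead to branching.

The reduction to a scalar convolution equation follows Slepyan. Treating the speed as an unknown in a degree argument,
with a normalisation of the profile, is the method of Berestycki, Nicolaenko and Scheurer for flame fronts~\cite{BNS}.
Compactness on the whole line is obtained as in the work of Buffoni, Schwetlick and Zimmer on the Frenkel--Kontorova
chain~\cite{BSZ}: after inversion of a linear part, the remaining nonlinearity is small outside a bounded interval.
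Exponentially weighted energies are familiar from reaction-diffusion fronts; see, e.g.,~\cite{LMN}. The two main new
steps are to show that radiation forces every nontrivial solution to open completely, and to exclude speeds close to
$1$ by a Liouville argument for a rescaled limit equation.

The same framework gives information on the speeds, which is collected in Section~\ref{sec:speeds}. Let
\begin{equation}\label{eq:cstar}
  c_*(L):=\min_{\xi>0}\frac1\xi\Big(\frac{4L^2}{1+2L}+4\sinh^2\frac\xi2\Big)^{1/2}.
\end{equation}
If $f'\ge-L$, then every steady crack without incoming waves has $1<c<c_*(L)$. For the bilinear law with softening
slope $-L$, all speeds in this interval occur.

\section{Setup and main result}

We call $f\colon\RR\to\RR$ a \emph{cohesive law} if
\begin{itemize}
\item $f$ is odd, Lipschitz continuous and integrable, and $f'\le1$ almost everywhere;
\item for some $w_*>0$, $f$ is $C^1$ with $f'>0$ on $[0,w_*)$, and $f$ is non-increasing on $[w_*,\infty)$.
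\end{itemize}
Examples are $we^{-w^2}$, $we^{-\abs w}$ and, for $L>0$, the odd \emph{bilinear law} given by
\begin{equation}\label{eq:bilinear}
  f(w)=w\quad\text{on }[0,1],\qquad f(w)=\big(1-L(w-1)\big)_+\quad\text{on }[1,\infty).
\end{equation}
The \emph{strength} is $\sigma_*:=f(w_*)$. For a \emph{load} $\sigma\in(0,\sigma_*)$, let $a\in(0,w_*)$ be defined by
$f(a)=\sigma$. The constants $a/2+(n-1)\sigma$ solve~\eqref{eq:tw} and represent the intact, uniformly stressed
crystal. We write
\begin{equation*}
  V_n:=U_n-\tfrac a2-(n-1)\sigma,\qquad z:=2V_1=w-a .
\end{equation*}

For $\lambda>0$, let $L^2_\lambda$ be the space of real functions with
$\norm u_\lambda:=\norm{e^{-\lambda t}u}_{L^2(\RR)}<\infty$, and define $H^1_\lambda$ and $H^2_\lambda$ likewise. We use
the two-sided Laplace transform $\widehat u(s):=\int_\RR e^{-st}u(t)\,dt$, with $s=\lambda+i\omega$. The Heaviside
function is denoted by $H$, and $\one_-:=1-H$.

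A \emph{steady crack} with load $\sigma$ and speed $c=1/\tau\in(0,\infty)$ is a $C^2$ solution of~\eqref{eq:tw} with
\begin{equation*}
  \sup_{n\ge1}\big(\norm{U_n'}_{L^\infty}+\norm{S_n}_{L^\infty}\big)<\infty,\qquad
  w(-\infty)=a,\qquad w(+\infty)=+\infty .
\end{equation*}
Thus velocities and bulk strains are bounded, and each bond of the weak plane passes from the intact to the broken
state. The crack is \emph{outgoing} if $\sum_n\norm{V_n}_\lambda^2<\infty$ for all sufficiently small $\lambda>0$. This
radiation condition excludes waves which arrive from infinity and help to break the bonds.

\begin{theorem}\label{thm:main}
Let $f$ be a cohesive law. For every $\sigma\in(0,\sigma_*)$ there is an outgoing steady crack with load $\sigma$ and
speed $c>1$. With $\eps:=\sqrt{1-c^{-2}}$, it satisfies $w'(t)\to2\sigma/\eps$ as $t\to+\infty$, and
\begin{equation}\label{eq:mach}
  \lim_{n\to\infty}S_n(\vartheta n)=
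  \begin{cases}\sigma&\text{for }\vartheta<\eps,\\ 0&\text{for }\vartheta>\eps.\end{cases}
\end{equation}
\end{theorem}

By~\eqref{eq:mach}, the stress is released precisely inside the Mach cone. The proof is given in
Section~\ref{sec:proof}. We first record the properties of the linear part on which it rests.

Let $0\le\tau<1$, $\eps:=\sqrt{1-\tau^2}$ and $T(t):=(\tau-\abs t)_+$. Then $\Delta_\tau U=(T*U)''$, so the left-hand
side of~\eqref{eq:tw} has the symbol
\begin{equation*}
  h(s):=s^2-4\sinh^2(\tau s/2)=s^2\big(1-\widehat T(s)\big).
\end{equation*}
For $\tau>0$, $\widehat T$ increases on $[0,\infty)$ from $\tau^2$ to infinity. Let $\lambda_\tau>0$ be the point where
it equals $1$, and set $\lambda_0:=\infty$. Note that $\lambda_\tau$ decreases with $\tau$.

\begin{proposition}\label{prop:symbol}
In the strip $0<\re s<\lambda_\tau$, the equation $\rho+\rho^{-1}=2+h(s)$ has a unique root with $\abs\rho<1$. This
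root and
\begin{equation*}
  M(s):=\frac{2\rho(s)}{1-\rho(s)}
\end{equation*}
are analytic, $(1+M)^2=1+4/h$, and $\re(1+M)>0$. Moreover,
\begin{equation}\label{eq:passive}
  \re\frac{\bar s}{M(s)}\ge\frac{\lambda}{M(\lambda)}>0\qquad\text{for }s=\lambda+i\omega,
\end{equation}
and the first inequality is strict if $\omega\ne0$.
\end{proposition}

\begin{proof}
Since $s\widehat T(s)=2\int_0^\tau\sinh(st)\,dt$, we have $\re(s\widehat T(s))\le\lambda\widehat T(\lambda)$. Hence
\begin{equation}\label{eq:hpassive}
  \re\big(\bar s\,h(s)\big)\ge\lambda\abs s^2\big(1-\widehat T(\lambda)\big)\ge\lambda h(\lambda)>0,
\end{equation}
and the second inequality is strict for $\omega\neq0$. In particular $h(s)\notin(-\infty,0]$, so $\rho$ is well defined
and analytic, with $0<\rho(\lambda)<1$. The statements on $1+M=(1+\rho)/(1-\rho)$ follow.

From $h=(1-\rho)^2/\rho$ we obtain
\begin{equation*}
  \frac2{M}=\frac1\rho-1=\frac{h+\abs{1-\rho}^2}{1-\abs\rho^2}.
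\end{equation*}
With $r:=\abs{\rho(s)}$, estimate~\eqref{eq:hpassive} therefore gives
\begin{equation*}
  \re\frac{2\bar s}{M(s)}\ge\lambda\,\frac{h(\lambda)+(1-r)^2}{1-r^2}
  =\frac{2\lambda}{M(\lambda)}+\frac{\lambda\,(r-\rho(\lambda))^2}{\rho(\lambda)(1-r^2)} .\qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Preliminaries}

As $\abs\omega\to\infty$, we have $M(s)=2s^{-2}+O(\abs s^{-4})$, uniformly in $\tau$ and for bounded $\lambda$. For
$0<\lambda<\lambda_\tau$, the multiplier $M$ thus defines a bounded operator
\begin{equation*}
  \MM=\MM_\tau\colon L^2_\lambda\to H^2_\lambda ,
\end{equation*}
which is norm-continuous in $\tau$. In particular,
\begin{equation}\label{eq:pointwise}
  \abs{\MM G(t)}\le Ce^{\lambda t}\norm G_\lambda .
\end{equation}
We use two standard consequences of Cauchy's theorem. First, a multiplier which is bounded and analytic for
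$\lambda\le\re s\le\lambda'$ defines operators on $L^2_\lambda$ and $L^2_{\lambda'}$ which agree on the intersection.
Second, for $\tau=0$ the function $M$ is bounded and analytic in each half-plane $\re s\ge\lambda$, so $\MM_0$ is
causal:
\begin{equation}\label{eq:causal}
  \one_-\MM_0G=\one_-\MM_0(\one_-G).
\end{equation}
For $0<\tau<1$, Proposition~\ref{prop:kernel} in the Appendix shows that
\begin{equation}\label{eq:conv}
  \MM G=k*G,\quad(\MM G)'=\kappa*G,\qquad\text{with }k>0,\quad\kappa\in L^1(\RR),\quad\int_\RR\kappa=\frac2\eps .
\end{equation}

We shall reduce~\eqref{eq:tw} to the scalar equation
\begin{equation}\label{eq:scalar}
  G=g(z),\qquad z=\MM G,\qquad G\in L^2_\lambda,
\end{equation}
with $g=g_\sigma:=\sigma-f(a+\cdot)$. Since $g$ will be deformed, we need a larger class of nonlinearities. Write
$\Gamma(z):=\int_0^zg$. A Lipschitz function $g$ is \emph{admissible}, with limit $\sigma>0$, if
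\begin{itemize}
\item $g'\ge-1$ almost everywhere, and $g(z)\to\sigma$ as $\abs z\to\infty$;
\item $g(0)=0$, and $g$ is differentiable at $0$ with $\alpha:=-g'(0)\in[0,1]$;
\item $\Gamma\le0$ at every zero of $g$.
\end{itemize}
The function $g_\sigma$ is admissible, because it is positive for $z<0$ and non-positive between $0$ and its largest
zero.

\begin{lemma}\label{lem:weights}
Let $0<\tau<1$ and let $g$ be admissible. If $G$ solves~\eqref{eq:scalar} for one $\lambda\in(0,\lambda_\tau)$, then it
does so for all of them.
\end{lemma}

\begin{proof}
Smaller exponents cause no difficulty, since $G$ is bounded. Let $\lambda<\lambda'<\lambda_\tau$.
By~\eqref{eq:pointwise}, $z(-\infty)=0$. Hence $G+\alpha z=\beta z$ on a half-line $(-\infty,t_0)$, where
$\norm\beta_{L^\infty}$ is as small as we wish. Extending $\beta$ by zero, we get
\begin{equation*}
  (1+\alpha\MM-\beta\MM)G=(G+\alpha z)\one_{(t_0,\infty)}\in L^2_\lambda\cap L^2_{\lambda'} .
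\end{equation*}
By Proposition~\ref{prop:symbol}, $\re(1+\alpha M)$ has a positive lower bound for $\lambda\le\re s\le\lambda'$. So the
operator on the left is inverted in both spaces by the same Neumann series, and $G\in L^2_{\lambda'}$.
\end{proof}

\begin{lemma}\label{lem:reduction}
Let $0<\tau<1$ and $g=g_\sigma$. For an outgoing steady crack, $G:=g(z)$ is a nonzero solution of~\eqref{eq:scalar}.
Conversely, if $G$ solves~\eqref{eq:scalar}, then
\begin{equation}\label{eq:Vn}
  \widehat V_n:=\tfrac12\rho^{n-1}M\widehat G
\end{equation}
defines a $C^2$ solution of~\eqref{eq:tw} with $w(-\infty)=a$ and $\sum_n\norm{V_n}_\lambda^2<\infty$ for all
$\lambda\in(0,\lambda_\tau)$. For $n\ge0$, the transform of $\sigma-S_n$ is $\rho^n\widehat G$.
\end{lemma}

\begin{proof}
If all $V_n$ lie in $L^2_\lambda$, then so does $G=g(z)$, and~\eqref{eq:tw} implies $V_n\in H^2_\lambda$. The system is
then equivalent to
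\begin{equation*}
  (h+1)\widehat V_1-\widehat V_2=\widehat G,\qquad
  (h+2)\widehat V_n=\widehat V_{n+1}+\widehat V_{n-1}\quad(n\ge2).
\end{equation*}
The square summable solutions of the recurrence are $\widehat V_n=\rho^{n-1}\widehat V_1$. For these, the first
equation reads $(\rho^{-1}-1)\widehat V_1=\widehat G$, which is $\widehat z=M\widehat G$. For the converse, use in
addition Lemma~\ref{lem:weights} and $\sup_{\re s=\lambda}\abs{\rho(s)}<1$. The regularity follows from the equations.
\end{proof}

We will prove the following more detailed existence statement.

\begin{theorem}\label{thm:branch}
Let $\sigma_1,\sigma_2\in(0,\sigma_*)$. There are $\tau_+<1$, $\lambda\in(0,\lambda_{\tau_+})$ and a connected set of
triples $(\sigma,\tau,G)\in(0,\sigma_*)\times(0,\tau_+)\times L^2_\lambda$ on which $\sigma$ takes both values
$\sigma_1$ and $\sigma_2$, and on which $G$ is a nonzero solution of~\eqref{eq:scalar} with $g=g_\sigma$. For each
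triple, \eqref{eq:Vn} defines an outgoing steady crack with the properties stated in Theorem~\ref{thm:main}.
\end{theorem}

\subsection{Application of the Leray--Schauder degree}

In this subsection we consider a general family of equations
\begin{equation}\label{eq:family}
  G=F_\theta(\cdot\,,\MM_\tau G),\qquad\theta\in[0,3].
\end{equation}
We assume that $F_\theta(t,z)$ is bounded, measurable in $t$, continuous in $\theta$, and Lipschitz in $z$ uniformly in
$(\theta,t)$, and that $F_0(t,z)=\sigma_1H(t)$ with $\sigma_1>0$. We write
\begin{equation*}
  m(\tau,G):=\sup_{t\le0}\abs{\MM_\tau G(t)} .
\end{equation*}

\begin{theorem}\label{thm:degree}
Let $0<\tau_+<1$, $0<\lambda<\lambda_{\tau_+}$ and $b>0$. Assume the following.
\begin{itemize}
\item[\textup{(C1)}] There is a continuous function $\theta\mapsto\alpha_\theta\in[0,1]$ such that
$F_\theta(t,z)=-\alpha_\theta z+o(z)$ as $z\to0$, uniformly in $\theta$ and $t<0$.
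\item[\textup{(C2)}] For $\tau=\tau_+$ and every $\theta$, each nonzero solution $G\in L^2_\lambda$
of~\eqref{eq:family} has $m(\tau_+,G)>b$.
\end{itemize}
Then for every compact interval $I\subset[0,3]$ there is a connected set of solutions
$(\theta,\tau,G)\in I\times(0,\tau_+)\times L^2_\lambda$ of~\eqref{eq:family}, with $G\ne0$, which projects onto $I$.
\end{theorem}

\begin{proof}
Throughout, $\tau\in[0,\tau_+]$. We write~\eqref{eq:family} as $\mathcal BG=\mathcal N(G)$, where $z=\MM_\tau G$ and
\begin{equation*}
  \mathcal BG:=G+\alpha_\theta\one_-z,\qquad \mathcal N(G):=F_\theta(\cdot\,,z)+\alpha_\theta\one_-z .
\end{equation*}
On the line $\re s=\lambda$ we have $\re(1+\alpha_\theta M)\ge\gamma>0$, uniformly in $(\theta,\tau)$. By Plancherel's
theorem, $\mathcal B$ is coercive on the invariant subspace of functions supported in $(-\infty,0]$. Also
$\mathcal BG=G$ on $(0,\infty)$. So $\mathcal B$ is block triangular with invertible diagonal blocks, and
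$\mathcal B^{-1}$ is bounded and norm-continuous in $(\theta,\tau)$.

The map $(\theta,\tau,G)\mapsto\mathcal N(G)\in L^2_\lambda$ is continuous by the Lipschitz bound and dominated
convergence. To see that it is compact, let $G$ range over a bounded set and let $R\to\infty$. On $(-\infty,-R)$,
\eqref{eq:pointwise} and (C1) give $\abs{\mathcal N(G)}\le o(1)\abs z$ uniformly. On $(R,\infty)$, $\mathcal N(G)$ is
uniformly bounded, so its weighted norm is $O(e^{-\lambda R})$. On $[-R,R]$, the functions $z$ form a relatively
compact subset of $C[-R,R]$. This proves compactness.

If $m(\tau,G)\le\delta$, then (C1) yields
\begin{equation}\label{eq:small}
  \norm{\one_-\mathcal N(G)}_\lambda\le\eta(\delta)\norm{\one_-\MM_\tau G}_\lambda,\qquad
  \norm{H\mathcal N(G)}_\lambda\le C,
\end{equation}
where $\eta(\delta)\to0$ as $\delta\to0$. Fix $\delta\in(0,b)$ such that
$\eta(\delta)\norm{\mathcal B^{-1}}\norm{\MM_\tau}\le\frac12$ for all $(\theta,\tau)$. Then all solutions
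of~\eqref{eq:family} with $m(\tau,G)\le\delta$ satisfy $\norm G_\lambda<R_0$, for some
$R_0>\norm{\sigma_1H}_\lambda$. Consider
\begin{equation*}
  \Phi_\theta(G,\tau):=\big(G-\mathcal B^{-1}\mathcal N(G),\ m(\tau,G)-\delta\big)
\end{equation*}
on the closure of $\Omega:=\{\norm G_\lambda<R_0\}\times(0,\tau_+)$. This is a homotopy of compact perturbations of the
identity.

We claim that $\Phi_\theta$ has no zero on $\partial\Omega$. The choice of $R_0$ excludes $\norm G_\lambda=R_0$, and
(C2) excludes $\tau=\tau_+$. For a zero with $\tau=0$, identity~\eqref{eq:causal} gives
$\mathcal B(\one_-G)=\one_-\mathcal N(G)$. Then~\eqref{eq:causal} and~\eqref{eq:small} give
$\norm{\one_-G}_\lambda\le\frac12\norm{\one_-G}_\lambda$. Hence $\one_-G=0$ and $m(0,G)=0\ne\delta$, a contradiction.

For $\theta=0$ we have $\alpha_0=0$ and $\Phi_0(G,\tau)=(G-\sigma_1H,\,m(\tau,G)-\delta)$. The linear homotopy to
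$(G-\sigma_1H,\,m(\tau,\sigma_1H)-\delta)$ does not move the zeros. Now $m(0,\sigma_1H)=0$ by~\eqref{eq:causal}, and
$m(\tau_+,\sigma_1H)>b>\delta$ by (C2). Therefore $\deg(\Phi_\theta,\Omega,0)=1$ for every $\theta$. The continuation
theorem of Leray and Schauder~\cite{LS} gives a connected set of zeros which projects onto $I$. On this set $G\neq0$,
since $m(\tau,G)=\delta$.
\end{proof}

\subsection{Two tools for the verification of condition (C2)}

The first tool shows that a bond cannot stop halfway, close again, or oscillate forever.

\begin{proposition}\label{prop:open}
Let $0<\tau<1$, let $g$ be admissible with limit $\sigma$, and let $G\ne0$ solve~\eqref{eq:scalar}. Then
$z(t)\to+\infty$ and $z'(t)\to2\sigma/\eps$ as $t\to+\infty$.
\end{proposition}

\begin{proof}
By~\eqref{eq:conv} and~\eqref{eq:pointwise}, $z$ and $G$ are Lipschitz and decay exponentially at $-\infty$. The second
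claim follows from the first and~\eqref{eq:conv}. Suppose that $z$ does not tend to $+\infty$. We use
$Y(s):=s+\widehat\kappa(s)$. By Proposition~\ref{prop:kernel}, there is $\omega_1\ge2$ such that
\begin{equation}\label{eq:Y}
  Y(i\omega)>0\ \text{ for }\abs\omega<\omega_1,\qquad
  \frac{Y(i\omega)}{i\omega}\in[0,1)\ \text{ for }\abs\omega\ge\omega_1 .
\end{equation}

\emph{Step 1: $z$ is bounded.} Put $G_t:=G\one_{(-\infty,t)}$. Then
\begin{equation*}
  \Gamma(z(t))=\int_{-\infty}^tG\,(\kappa*G)=Q(t)+O(1),\qquad
  Q(t):=\frac1{2\pi}\int_{-\omega_1}^{\omega_1}Y(i\omega)\,\abs{\widehat{G_t}(i\omega)}^2\,d\omega .
\end{equation*}
Indeed, $Q(t)=\int G_t\,(\kappa*G_t)$ by~\eqref{eq:Y}, and the remainder is at most
$\norm G_{L^\infty}^2\int_{-\infty}^0\abs{u\kappa(u)}\,du$. This is finite since $e^{-\lambda u}\kappa\in L^1$. As
$Q\ge0$ and $\Gamma(-\infty)=-\infty$, the function $z$ is bounded below. Hence $z$, and with it $Q$, is bounded along
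some sequence of times tending to $+\infty$.

Choose a Schwartz function $\varphi\ge0$ with integral $1$ and Fourier transform supported in $[-1,1]$. Then
$\norm{\varphi*G_t}_{L^2}^2\le CQ(t)$, and Fatou's lemma gives $\varphi*G\in L^2(\RR)$. This function is uniformly
continuous, so it tends to $0$ at $+\infty$. Consequently,
\begin{equation}\label{eq:haszero}
  \text{every locally uniform limit of }G(t_j+\cdot),\ t_j\to+\infty,\text{ has a zero.}
\end{equation}
If $z(t_j)\to\infty$ for some sequence, then $G(t_j+\cdot)\to\sigma$, in contradiction to~\eqref{eq:haszero}. So $z$ is
bounded.

\emph{Step 2: $y:=z+G$ varies slowly on average.} Write $\av u:=2\lambda\int_\RR e^{-2\lambda t}u\,dt$. By
Lemma~\ref{lem:weights}, we have for all $\lambda\in(0,\lambda_\tau)$
\begin{equation}\label{eq:energy}
  E(\lambda):=\av{\Gamma(z)}=\int_\RR e^{-2\lambda t}Gz'\,dt
  =\frac1{2\pi}\int_\RR\re\widehat\kappa(s)\,\abs{\widehat G(s)}^2\,d\omega .
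\end{equation}
By Step~1, $E(\lambda)$ and $\av{G^2}$ stay bounded as $\lambda\to0$. Let
\begin{equation*}
  D:=\re\big(Y\,\overline{\widehat\kappa}\,\big)-C_0\re\widehat\kappa,\qquad
  C_0:=\max_{\abs\omega\le\omega_1}Y(i\omega).
\end{equation*}
The function $D$ is continuous for $0\le\re s\le\lambda_\tau/2$, and tends to $-2$ uniformly there as
$\abs\omega\to\infty$. By~\eqref{eq:Y}, it is non-positive on the imaginary axis. Hence
$D(\lambda+i\omega)\le o(1)$ as $\lambda\to0$, uniformly in $\omega$. The transforms of $y'$ and $z'$ are
$Y\widehat G$ and $\widehat\kappa\widehat G$, so
\begin{equation*}
  \av{y'z'}\le2\lambda C_0E(\lambda)+o(1)\av{G^2}=o(1).
\end{equation*}
The map $\zeta\mapsto\zeta+g(\zeta)$ is Lipschitz and non-decreasing, so $(y')^2\le Cy'z'$. Thus
$\av{(y')^2}\to0$ as $\lambda\to0$.

\emph{Step 3: $\limsup_{\lambda\to0}E(\lambda)\le0$.} Let $\eta>0$. We claim that there is $R>0$ such that
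$\Gamma(z(t))\le\eta$ whenever $t>R$ and $\int_{t-R}^{t+R}(y')^2<1/R$. Otherwise some translates $z(t_j+\cdot)$, with
$t_j\to\infty$, converge locally uniformly to a function $z_\infty$ for which $z_\infty+g(z_\infty)$ is constant and
$\Gamma(z_\infty(0))\ge\eta$. By~\eqref{eq:haszero}, the interval $z_\infty(\RR)$ contains a zero $\zeta_0$ of $g$. On
this interval $g(\zeta)=\zeta_0-\zeta$, and therefore
\begin{equation*}
  \Gamma(\zeta)=\Gamma(\zeta_0)-\tfrac12(\zeta-\zeta_0)^2\le0 .
\end{equation*}
This contradiction proves the claim. It follows that $\Gamma(z(t))\le\eta+CR\int_{t-R}^{t+R}(y')^2$ for all $t>R$. The
half-line $t\le R$ contributes $O(\lambda)$ to $E(\lambda)$, so Step~2 gives $\limsup E(\lambda)\le\eta$.

\emph{Step 4: conclusion.} By~\eqref{eq:passive}, $\re\widehat\kappa=\abs M^2\re(\bar s/M)$ is positive in the open
strip. By~\eqref{eq:Y}, it has a positive lower bound for $\abs\omega\le1$ and small $\lambda$. So~\eqref{eq:energy} and
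Step~3 show that
\begin{equation*}
  \int_{-1}^1\abs{\widehat G(\lambda+i\omega)}^2\,d\omega\to0\qquad\text{as }\lambda\to0 .
\end{equation*}
The function $\widehat G$ is analytic in the strip. Its extension by zero across the segment $(-i,i)$ therefore
satisfies the Cauchy--Riemann equations in the sense of distributions, and is analytic. Hence $G=0$, a contradiction.
\end{proof}

The second tool shows that bounded forces cannot confine the opening when the speed is close to that of sound.

\begin{proposition}\label{prop:sonic}
Let $\Sigma\subset(0,\infty)$ be compact, and let $\nu\colon[0,\infty)\to[0,\infty)$ be bounded with $\nu(r)\to0$ as
$r\to\infty$. Then there is $\tau_+<1$ with the following property. If $\tau\in[\tau_+,1)$, $\sigma\in\Sigma$,
$0<\lambda<\lambda_\tau$, and $G\in L^2_\lambda$ and $z=\MM_\tau G$ satisfy
\begin{equation}\label{eq:nu}
  \abs{G-\sigma}\le\nu(\abs z)\qquad\text{almost everywhere},
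\end{equation}
then $z$ is bounded.
\end{proposition}

\begin{proof}
Suppose that there are $\tau_j\to1$, $\sigma_j\to\sigma>0$ and $G_j$ satisfying~\eqref{eq:nu} with $z_j$ unbounded.

\emph{Step 1: rescaling.} Let $\eps_j:=(1-\tau_j^2)^{1/2}$, $\eta_j:=\sqrt{12}\,\eps_j$ and
\begin{equation*}
  Z_j(x):=\tfrac12\eps_j\eta_j\,z_j(t_j+x/\eta_j),\qquad \widetilde G_j(x):=G_j(t_j+x/\eta_j).
\end{equation*}
Since $z_j(-\infty)=0$, we can choose $t_j$ such that $\abs{Z_j}\le1$ on $(-\infty,0]$ and $\abs{Z_j(0)}=1$.
By~\eqref{eq:conv}, $Z_j'=\mu_{\tau_j}*\widetilde G_j$, with the kernels $\mu_\tau$ of
Proposition~\ref{prop:kernel}(iii). So the $Z_j$ are uniformly Lipschitz. Along a subsequence, $Z_j\to Z$ locally
uniformly and $\widetilde G_j\to\widetilde G$ weakly$^*$ in $L^\infty$. Proposition~\ref{prop:kernel}(iii)
and~\eqref{eq:nu} give
\begin{equation}\label{eq:limit}
  P:=Z'=\mu*\widetilde G,\qquad \widetilde G=\sigma\ \text{ almost everywhere on }\{Z\ne0\}.
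\end{equation}
Here $\mu(x)=\pi^{-1}K_0(\abs x)$ is the probability density with Fourier transform $(1+\xi^2)^{-1/2}$, and $K_0$,
$K_1$ denote modified Bessel functions. Since $\norm{\mu(\cdot+r)-\mu}_{L^1}=O(r\log(1/r))$ as $r\downarrow0$, the
bounded function $P$ is H\"older continuous with exponent $3/4$.

\emph{Step 2: the limit equation.} In the open set $\mathcal O:=\{P\ne0\}$ the zeros of $Z$ are isolated, so
$\widetilde G=\sigma$ almost everywhere in $\mathcal O$. Hence $P=\sigma+\mu*(\widetilde G-\sigma)$ is smooth in
$\mathcal O$, and $\Lambda P=\sigma$ there. Here $\Lambda=(1-\partial_x^2)^{1/2}$ is given by the standard formula
\begin{equation*}
  \Lambda u(x)=u(x)+\mathrm{p.v.}\!\int_\RR\big(u(x)-u(x+r)\big)\frac{K_1(\abs r)}{\pi\abs r}\,dr .
\end{equation*}

We use the following maximum principle: if $u$ is bounded and continuous, and is smooth with $\Lambda u\ge0$ on
$\{u<0\}$, then $u\ge0$. To prove it, suppose $\inf u=-d<0$. Let $0<\delta<d$ and $u(x_1)<-d+\delta$, and fix
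$\chi\in C_c^\infty(\RR)$ with $0\le\chi\le\chi(0)=1$. Then $v:=u-\delta\chi(\cdot-x_1)$ attains a minimum below $-d$,
at a point where $u<0$. At this point $-\delta\norm{\Lambda\chi}_{L^\infty}\le\Lambda v\le v<-d$, which is false for
small $\delta$. In particular, $P\ge0$.

\emph{Step 3: $\mathcal O$ is empty or all of $\RR$.} Otherwise $\mathcal O$ contains a bounded interval $(x_0,x_1)$
such that $P$ vanishes at one of its endpoints. Let $\psi(x):=\big((x-x_0)(x_1-x)\big)_+^{1/2}$. Then
$(-\partial_x^2)^{1/2}\psi=1$ on $(x_0,x_1)$, see~\cite{Getoor}. The kernel of $\Lambda$ differs from the kernel
$1/(\pi r^2)$ of $(-\partial_x^2)^{1/2}$ by an integrable function, so $\Lambda\psi\le C$ on $(x_0,x_1)$ for some
$C>0$. The function $P-(\sigma/C)\psi$ can be negative only in $(x_0,x_1)$, and the maximum principle gives
$P\ge(\sigma/C)\psi$. This contradicts the H\"older continuity of $P$ at the endpoint where it vanishes.

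If $\mathcal O=\RR$, then $\widetilde G=\sigma$ almost everywhere. If $\mathcal O$ is empty, then $Z\equiv\pm1$, and the
same follows from~\eqref{eq:limit}. In both cases $Z'\equiv\sigma$, which is impossible because $Z$ is bounded on
$(-\infty,0]$.
\end{proof}

\subsection{Verification of the hypotheses of Theorem~\ref{thm:degree}}

\begin{proof}[Proof of Theorem~\ref{thm:branch}]
Let $b$ be the smallest positive zero of $g_{\sigma_1}$, and put $g^0(z):=\min\{\sigma_1,(\abs z-b)_+\}$. Let
$\sigma(\theta):=\sigma_1+(\theta-2)_+(\sigma_2-\sigma_1)$, and define
\begin{equation*}
  F_\theta(t,z):=
  \begin{cases}
    (1-\theta)\sigma_1H(t)+\theta g^0(z)&\text{for }0\le\theta\le1,\\
    (2-\theta)g^0(z)+(\theta-1)g_{\sigma_1}(z)&\text{for }1\le\theta\le2,\\
    g_{\sigma(\theta)}(z)&\text{for }2\le\theta\le3 .
  \end{cases}
\end{equation*}
Condition (C1) holds because $g^0$ vanishes near $0$ and $f$ is $C^1$ on $(0,w_*)$ with $0<f'\le1$.

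For $\theta\ge1$, the function $F_\theta$ is admissible with limit $\sigma(\theta)$. Only the condition at the zeros
needs checking. For $\theta=1$ the zeros fill $[-b,b]$, where the primitive vanishes. For $1<\theta<2$ the zeros are
$0$ and $b$, and $F_\theta<0$ between them. The case $\theta\ge2$ was treated above.

To verify (C2), let $G\ne0$ solve~\eqref{eq:family} for some $\tau\in(0,1)$, with $\abs z\le b$ on $(-\infty,0]$. Then
$z$ is unbounded. For $\theta\ge1$ this is Proposition~\ref{prop:open}. For $\theta<1$ we have
$G\ge(1-\theta)\sigma_1H$, and hence $z(t)\ge(1-\theta)\sigma_1\int_{-\infty}^tk\to\infty$.

Furthermore, \eqref{eq:nu} holds with $\sigma=\sigma(\theta)$ and a function $\nu$ which depends only on $f$,
$\sigma_1$ and $\sigma_2$. For $\theta\ge1$ this follows from $f(\pm\infty)=0$. For $\theta<1$, the inequality
$\abs{z(t)}\ge b+\sigma_1$ forces $t>0$, and so $G(t)=\sigma_1$. Thus (C2) holds with the number $\tau_+$ from
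Proposition~\ref{prop:sonic} and any $\lambda\in(0,\lambda_{\tau_+})$.

Theorem~\ref{thm:degree} with $I=[2,3]$ now provides the connected set. By Lemma~\ref{lem:reduction},
Proposition~\ref{prop:open} and Proposition~\ref{prop:far} in the Appendix, each of its points gives an outgoing steady
crack with the stated properties.
\end{proof}

This also completes the proof of Theorem~\ref{thm:main}.

\section{The range of crack speeds}\label{sec:speeds}

We now ask which speeds occur. The lower bound requires no radiation condition.

\begin{lemma}\label{lem:subsonic}
Every steady crack has speed $c>1$.
\end{lemma}

\begin{proof}
For $r>0$, define $u^r(x,rn):=rU_n(x/r)$ and interpolate linearly in the second variable. These functions are uniformly
Lipschitz. Along a sequence $r\to0$ they converge locally uniformly, with weak$^*$ convergence of the gradients, to a
Lipschitz function $u$ on the half-plane $y>0$. Let $\phi\in C_c^\infty(\RR^2)$ and $\phi_n(t):=\phi(rt,rn)$.
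Testing~\eqref{eq:tw} with $\phi_n$ and summing by parts gives
\begin{equation*}
  \sum_{n\ge1}\int_\RR(\phi_n'-T*\phi_n')\,U_n'\,dt
  =\int_\RR\phi_1S_0\,dt+\sum_{n\ge1}\int_\RR(\phi_{n+1}-\phi_n)S_n\,dt .
\end{equation*}
We multiply by $r$ and pass to the limit. Since $\int T=\tau^2$, $S_0(-\infty)=\sigma$ and $S_0(+\infty)=0$, we obtain
\begin{equation}\label{eq:macro}
  \iint_{y>0}\big((\tau^2-1)\phi_xu_x+\phi_yu_y\big)\,dx\,dy=-\sigma\int_{-\infty}^0\phi(x,0)\,dx .
\end{equation}
If $\tau=1$, this says that $u_y=\sigma\one_-(x)$, which is incompatible with the continuity of $u$. If $\tau>1$, let
$\zeta:=x/\sqrt{\tau^2-1}+iy$. Then $u_0:=-(\sigma/\pi)\re(\zeta\log\zeta)$ also satisfies~\eqref{eq:macro}. By even
reflection in $y$, the difference $u-u_0$ is smooth up to $y=0$. But $\nabla u_0$ is unbounded near the origin, while
$u$ is Lipschitz.
\end{proof}

The upper bound depends only on the bond potential. Let
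\begin{equation*}
  L_\sigma:=\sup_{z\ne0}\frac2{z^2}\int_0^z\big(\sigma-f(a+\zeta)\big)\,d\zeta\in(0,\infty).
\end{equation*}
If $f'\ge-L$, then $L_\sigma\le L$. Note that the function $c_*$ in~\eqref{eq:cstar} is increasing.

\begin{lemma}\label{lem:upper}
Let $c=1/\tau>1$ and $L>0$. Then $c<c_*(L)$ if and only if $LM(\lambda)>1$ for all $\lambda\in(0,\lambda_\tau)$. Every
outgoing steady crack with load $\sigma$ has $c<c_*(L_\sigma)$.
\end{lemma}

\begin{proof}
The inequality $LM(\lambda)>1$ means $1/\rho(\lambda)<1+2L$, that is, $h(\lambda)<4L^2/(1+2L)$. The latter is
automatic for $\lambda\ge\lambda_\tau$, where $h\le0$. Substituting $\lambda=c\xi$, we see that it holds for all
$\lambda>0$ exactly if $c<c_*(L)$.

For an outgoing steady crack, Lemmas~\ref{lem:subsonic}, \ref{lem:reduction} and~\ref{lem:weights} apply. For every
$\lambda\in(0,\lambda_\tau)$, inequality~\eqref{eq:passive} then gives
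\begin{equation*}
  \lambda L_\sigma\norm z_\lambda^2\ge\av{\Gamma(z)}=\int_\RR e^{-2\lambda t}Gz'\,dt
  =\frac1{2\pi}\int_\RR\re\frac{\bar s}{M(s)}\,\abs{\widehat z(s)}^2\,d\omega
  >\frac{\lambda\norm z_\lambda^2}{M(\lambda)} .\qedhere
\end{equation*}
\end{proof}

Next, apply Proposition~\ref{prop:sonic} with $\Sigma=[\sigma_0,\sigma_*]$ and
$\nu(r)=\sup\{\abs{f(w)}:\abs w\ge r-w_*\}$. It shows that, for each $\sigma_0>0$,
\begin{equation}\label{eq:away}
  \text{the speeds of outgoing cracks with $\sigma\ge\sigma_0$ are bounded away from $1$.}
\end{equation}
The following lemma shows that the upper bound is optimal. Its last step is a classical argument for convolution
equations; compare~\cite{DK}.

\begin{lemma}\label{lem:sharp}
For the bilinear law~\eqref{eq:bilinear}, the speeds of any sequence of outgoing steady cracks with loads
$\sigma_j\to1$ converge to $c_*(L)$.
\end{lemma}

\begin{proof}
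Otherwise, by Lemma~\ref{lem:upper} and~\eqref{eq:away}, a subsequence of the speeds converges to some
$c=1/\tau\in(1,c_*(L))$. Translate the cracks so that $t=0$ is the first time at which $\abs{z_j}=\min\{1,1/L\}$. Since
$\kappa$ depends continuously on $\tau$ in $L^1$, a further subsequence converges locally uniformly to a Lipschitz
solution of
\begin{equation*}
  z'=\kappa*G,\qquad G:=1-f(1+z)\ge0 .
\end{equation*}
On $(-\infty,0]$, the function $z$ is bounded and $G=\max\{-z,Lz\}$. Also $G(0)>0$. With
$k_0:=k-(2/\eps)H\in L^1(\RR)$, integration gives
\begin{equation*}
  z(t)-z(t')=\frac2\eps\int_{t'}^tG+(k_0*G)(t)-(k_0*G)(t').
\end{equation*}
Hence $G$ is integrable on $(-\infty,0)$. Being Lipschitz, it tends to $0$ at $-\infty$, and so does $z$. Letting
$t'\to-\infty$, we find $z=k*G>0$. In particular, $G=Lz$ on $(-\infty,0]$.

For $t\le0$, the function $W(t):=\int_{-\infty}^tz$ satisfies $W'\ge\gamma W$, where
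$\gamma:=L\inf_{[0,\infty)}k>0$. Thus $W(t)\le W(0)e^{\gamma t}$, and the transform of $z_-:=\one_-z$ converges in a
maximal half-plane $\re s<\lambda_*$ with $\lambda_*\in[\gamma,\infty]$. For $0<\re s<\min\{\lambda_*,\lambda_\tau\}$,
the identity $z=k*G$ becomes
\begin{equation}\label{eq:landau}
  (LM-1)\,\widehat{z_-}=\widehat{Hz}-M\,\widehat{HG}.
\end{equation}
The transforms of $Hz$ and $HG$ are analytic for $\re s>0$, and $LM>1$ on $(0,\lambda_\tau)$ by Lemma~\ref{lem:upper}.

If $\lambda_*<\lambda_\tau$, then~\eqref{eq:landau} continues $\widehat{z_-}$ analytically to a neighbourhood of
$\lambda_*$. This contradicts Landau's theorem, by which the Laplace transform of a non-negative function is singular
at its abscissa of convergence~\cite[Chapter~II]{Widder}. If $\lambda_*\ge\lambda_\tau$, let $s$ increase to
$\lambda_\tau$ along the real axis. Then $M(s)\to+\infty$, so the right-hand side of~\eqref{eq:landau} becomes negative,
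while the left-hand side is positive.
\end{proof}

\begin{theorem}\label{thm:speeds}
Let $f$ be a cohesive law.
\begin{itemize}
\item[\textup{(i)}] Every steady crack is supersonic. If it is outgoing, then $1<c<c_*(L_\sigma)$, and hence
$c=1+O(\sigma^2)$ as $\sigma\to0$.
\item[\textup{(ii)}] There is $c_0>1$ such that every $c\in(1,c_0)$ is the speed of an outgoing steady crack, for some
load.
\item[\textup{(iii)}] For the bilinear law~\eqref{eq:bilinear}, the set of speeds of outgoing steady cracks is exactly
the interval $(1,c_*(L))$.
\end{itemize}
\end{theorem}

\begin{proof}
The bounds in (i) are Lemmas~\ref{lem:subsonic} and~\ref{lem:upper}. The number $\gamma:=\int_a^{w_*}f$ has a positive
limit as $\sigma\to0$. We have $\Gamma(z)\le0$ for $z\le w_*-a$, and
$\Gamma(z)\le\sigma z-\gamma\le\sigma^2z^2/(4\gamma)$ otherwise. So $L_\sigma=O(\sigma^2)$. The choice $\xi^2=L$
in~\eqref{eq:cstar} shows that $c_*(L)\le1+O(L)$ as $L\to0$.

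For (ii), fix a load $\sigma_1$, and let $c_0>1$ be a lower bound for the speeds at this load, as
in~\eqref{eq:away}. Given $c\in(1,c_0)$, choose $\sigma_2$ so small that all speeds at the load $\sigma_2$ are less than
$c$. On the connected set of Theorem~\ref{thm:branch}, the speed then takes the value $c$.

For (iii), let $1<c<c_*(L)$. By Lemma~\ref{lem:sharp}, we can choose $\sigma_1$ so close to $1$ that all speeds at this
load exceed $c$. We conclude as in (ii).
\end{proof}

\appendix
\section{Appendix}

We first construct the convolution kernel. The proof uses only Proposition~\ref{prop:symbol}. For $0<\tau\le1$, the
function $-h(i\omega)=\omega^2-4\sin^2(\tau\omega/2)$ is strictly increasing in $\omega>0$. Let
$\omega_1\in[2,2\sqrt2]$ be the point where it equals $4$.

\begin{proposition}\label{prop:kernel}
For $0<\tau<1$ there is an absolutely continuous function $k>0$ on $\RR$, with derivative $\kappa$, such that the
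following holds.
\begin{itemize}
\item[\textup{(i)}] For $0<\lambda<\lambda_\tau$, the functions $e^{-\lambda t}k$ and $e^{-\lambda t}\kappa$ are
integrable, with $\widehat k=M$ and $\widehat\kappa=sM$. The functions $k-(2/\eps)H$ and $\kappa$ are integrable,
$\int\kappa=2/\eps$, and $\kappa$ depends continuously on $\tau$ in $L^1(\RR)$.
\item[\textup{(ii)}] The function $Y=s+\widehat\kappa$ satisfies~\eqref{eq:Y}. On the imaginary axis it vanishes only
at $\pm i\omega_1$, and it extends analytically across the open segment between these points.
\item[\textup{(iii)}] Let $\eta:=\sqrt{12}\,\eps$ and $\mu_\tau(x):=\frac{\eps}{2\eta}\kappa(x/\eta)$. As $\tau\to1$, the
$\mu_\tau$ are bounded in $L^1(\RR)$, and $\mu_\tau*\psi\to\mu*\psi$ in $L^1(\RR)$ for every $\psi\in L^1(\RR)$. Here
$\mu$ is the probability density with Fourier transform $(1+\xi^2)^{-1/2}$.
\end{itemize}
\end{proposition}

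\begin{proof}
Let $T_1:=\omega_1^{-1}\sin(\omega_1T)$. Since $\tau\omega_1<\pi$, we have $0\le T_1\le T$, with $T_1<T$ on
$(-\tau,\tau)$. From $T_1''+\omega_1^2T_1=\delta_\tau+\delta_{-\tau}-2\cos(\tau\omega_1)\delta_0$ and the definition of
$\omega_1$, we get
\begin{equation*}
  h(s)+4=(s^2+\omega_1^2)\big(1-\widehat T_1(s)\big).
\end{equation*}
Define $B_0:=(1-\widehat T)^{1/2}$, $B_1:=(1-\widehat T_1)^{1/2}$ and $1/B_0$ by their binomial series. For
$\abs\lambda<\lambda_\tau$, the corresponding series of convolution powers converge in the total variation norm with
weight $e^{-\lambda t}$, because $\widehat T(\lambda)<1$. We also use the classical formula
\begin{equation*}
  (s^2+\omega_1^2)^{1/2}=s+\widehat\jmath(s)\quad(\re s\ge0),\qquad j(t):=\frac{\omega_1J_1(\omega_1t)}{t}H(t),
\end{equation*}
where $J_1$ is the Bessel function and $j\in L^1(\RR)$. In the strip $0<\re s<\lambda_\tau$,
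\begin{equation}\label{eq:factor}
  s(1+M)=(s+\widehat\jmath\,)\,B_1/B_0 .
\end{equation}
Indeed, both sides are analytic, have the square $s^2(h+4)/h$, and are positive for real $s$.

It follows that
\begin{equation*}
  sM=\widehat p/B_0,\qquad \widehat p:=\widehat\jmath\,B_1+s(1-B_0)-s(1-B_1).
\end{equation*}
Write $1-(1-x)^{1/2}=\sum_{l\ge1}b_lx^l$, where $b_l>0$ and $\sum b_l=1$. Then $s(1-B_0)$ is the transform of
$\sum b_l\,T'*T^{*(l-1)}$, and similarly for $B_1$. Since $\norm{T_1}_{L^1}\le\norm T_{L^1}=\tau^2\le1$, these series and
the one for $B_1$ converge uniformly for $\tau\in(0,1]$. So $p=p_\tau$ is an integrable function which depends
continuously on $\tau\in(0,1]$ in $L^1$, and $\int p=\omega_1B_1(0)=2$. Furthermore, $\eps/B_0$ is the transform of a
probability measure $\pi_\tau$, which is continuous in total variation for $\tau\in(0,1)$. Thus
$\kappa:=\eps^{-1}\pi_\tau*p_\tau$ has the properties stated in (i).

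For (ii), note that $Y$ is the right-hand side of~\eqref{eq:factor}. The quotient $B_1/B_0$ is analytic near the
imaginary axis and positive on it. The factor $s+\widehat\jmath$ equals $(\omega_1^2-\omega^2)^{1/2}$ for
$\abs\omega<\omega_1$, and $i\sgn(\omega)(\omega^2-\omega_1^2)^{1/2}$ otherwise. Finally,
$(Y/i\omega)^2=1+4/h(i\omega)<1$ for $\abs\omega\ge\omega_1$.

For (iii), the image of $\pi_\tau$ under $t\mapsto\eta t$ has the Fourier transform
\begin{equation*}
  \eps\big(\eps^2+\tfrac1{12}\tau^4\eta^2\xi^2+O(\eta^4\xi^4)\big)^{-1/2}\to(1+\xi^2)^{-1/2}.
\end{equation*}
These probability measures therefore converge weakly to $\mu$. Their convolutions with $\psi$ converge in $L^1$, by
Scheff\'e's lemma if $0\le\psi\in C_c(\RR)$, and by density in general. Since $p_\tau\to p_1$ in $L^1$, the functions
$p_\tau(\cdot/\eta)/(2\eta)$ form a bounded approximate identity. This proves (iii).

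It remains to construct $k$. We have $B_1/B_0=\exp\widehat\ell$, where
\begin{equation*}
  \ell:=\sum_{l\ge1}\frac{T^{*l}-T_1^{*l}}{2l}.
\end{equation*}
The $l$th term is continuous, non-negative, and positive on $(-l\tau,l\tau)$. Hence $B_1/B_0=1+\widehat v$, where
$v\ge\ell>0$ and $e^{\lambda\abs t}v\in L^1(\RR)$ for $\lambda<\lambda_\tau$. By Poisson's integral for $J_1$, the
primitive $N(t):=\int_{-\infty}^tj$ satisfies
\begin{equation*}
  N(t)=\frac{2\omega_1}\pi\int_0^1\frac{\sqrt{1-x^2}}{x}\sin(\omega_1tx)\,dx\qquad\text{for }t>0 .
\end{equation*}
This is positive, because $\sqrt{1-x^2}/x$ is positive and decreasing. The asymptotics of $J_1$ give
$N(t)=\omega_1+O(t^{-3/2})$ as $t\to\infty$. By~\eqref{eq:factor}, $M$ is the transform of $k:=N+v+N*v$, and so
$k'=\kappa$. This function is positive, and $k-(2/\eps)H$ is integrable since $\omega_1(1+\int v)=2/\eps$.
\end{proof}

The last proposition controls the wave field away from the weak plane.

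\begin{proposition}\label{prop:far}
Let $0<\tau<1$, and let $G\ne0$ solve~\eqref{eq:scalar} with $g=g_\sigma$. For the solution defined by~\eqref{eq:Vn},
the functions $S_n$ and $U_n'$ are bounded uniformly in $n$, and~\eqref{eq:mach} holds.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:open} and the integrability of $f$, we have $G-\sigma H\in L^1(\RR)$. So
$\widehat G-\sigma/s$ is bounded and continuous for $0\le\re s\le\lambda<\lambda_\tau$. The function
$\rho=(Y-s)/(Y+s)$ is continuous there as well, with $\abs\rho\le1$ and $\rho=O(\abs s^{-2})$. By
Proposition~\ref{prop:kernel}(ii), $\abs{\rho(i\omega)}<1$ for $\abs\omega>\omega_1$. For $\abs\omega<\omega_1$ we have
$\rho(i\omega)=e^{-iq(\omega)}$, where $q(\omega):=2\arctan(\omega/Y(i\omega))$ is odd and analytic. From
$4\sin^2(q/2)=\omega^2-4\sin^2(\tau\omega/2)$, we find
\begin{equation*}
  q(\omega)=\eps\omega+\frac{\eps^4+\tau^4}{24\eps}\,\omega^3+O(\omega^5).
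\end{equation*}

Fix a small $\omega_0>0$. In the inversion formula for $\rho^n\widehat G$, $n\ge1$, we move the contour to the imaginary
axis. The pole at $0$ contributes half its residue, and we obtain
\begin{equation}\label{eq:inversion}
  \sigma-S_n(t)=\frac\sigma2+\frac\sigma\pi\int_0^{\omega_0}\frac{\sin(\omega t-nq(\omega))}{\omega}\,d\omega
  +\int_\RR e^{i\omega t}\rho(i\omega)^nR(\omega)\,d\omega ,
\end{equation}
with a bounded function $R$ independent of $n$ and $t$. The last integral is at most
$\norm R_{L^\infty}\int\abs{\rho(i\omega)}\,d\omega$ in modulus.

In the first integral, on the part $\omega\le n^{-1/3}$, replacing $q(\omega)$ by $\eps\omega$ causes a bounded error
and leaves a sine integral, which is bounded. On the part $r\le\omega\le2r$, where $r=2^ln^{-1/3}$ and $l\ge0$, we have
$nq''\ge nr/C$. By van der Corput's lemma~\cite[Chapter~VIII]{Stein}, this part contributes at most
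$C(nr)^{-1/2}r^{-1}=C2^{-3l/2}$. Summing over $l$ shows that the $S_n$ are uniformly bounded. The same then holds for
$U_n'=\frac12\kappa*(\sigma-S_{n-1})$.

Finally, let $t=\vartheta n$ with $\vartheta\ne\eps$, and let $n\to\infty$. The last integral
in~\eqref{eq:inversion} tends to $0$. For $\abs\omega>\omega_1$ this follows from dominated convergence. For
$\abs\omega<\omega_1$ it follows from the Riemann--Lebesgue lemma, since the critical points of
$\vartheta\omega-q(\omega)$ are isolated. If $\omega_0$ is small enough, we may take $\vartheta\omega-q(\omega)$ as a
new variable in the first integral. It becomes a Dirichlet integral with limit $\frac\pi2\sgn(\vartheta-\eps)$, which
proves~\eqref{eq:mach}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} F.~F. Abraham and H.~Gao. How fast can cracks propagate? \emph{Phys. Rev. Lett.}, 84:3113--3116, 2000.

\bibitem{BFS} R.~Badal, M.~Friedrich and J.~Seutter. Existence of quasi-static crack evolution for atomistic systems.
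arXiv:2207.14505, 2022.

\bibitem{BNS} H.~Berestycki, B.~Nicolaenko and B.~Scheurer. Traveling wave solutions to combustion models and their
singular limits. \emph{SIAM J. Math. Anal.}, 16:1207--1242, 1985.

\bibitem{BFM} E.~Bouchbinder, J.~Fineberg and M.~Marder. Dynamics of simple cracks. \emph{Annu. Rev. Condens. Matter
Phys.}, 1:371--395, 2010.

\bibitem{BAG} M.~J. Buehler, F.~F. Abraham and H.~Gao. Hyperelasticity governs dynamic fracture at a critical length
scale. \emph{Nature}, 426:141--146, 2003.

\bibitem{BSZ} B.~Buffoni, H.~Schwetlick and J.~Zimmer. Travelling waves for a Frenkel--Kontorova chain.
\emph{J. Differential Equations}, 263:2317--2342, 2017.

\bibitem{BHO1} M.~Buze, T.~Hudson and C.~Ortner. Analysis of an atomistic model for anti-plane fracture. \emph{Math.
Models Methods Appl. Sci.}, 29:2469--2521, 2019.

\bibitem{BHO2} M.~Buze, T.~Hudson and C.~Ortner. Analysis of cell size effects in atomistic crack propagation.
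\emph{ESAIM Math. Model. Numer. Anal.}, 54:1821--1847, 2020.

\bibitem{DK} O.~Diekmann and H.~G. Kaper. On the bounded solutions of a nonlinear convolution equation.
\emph{Nonlinear Anal.}, 2:721--737, 1978.

\bibitem{Freund} L.~B. Freund. \emph{Dynamic Fracture Mechanics}. Cambridge University Press, 1990.

\bibitem{Getoor} R.~K. Getoor. First passage times for symmetric stable processes in space. \emph{Trans. Amer. Math.
Soc.}, 101:75--90, 1961.

\bibitem{GJ} T.~M. Guozden and E.~A. Jagla. Supersonic crack propagation in a class of lattice models of mode III
brittle fracture. \emph{Phys. Rev. Lett.}, 95:224302, 2005.

\bibitem{GJM} T.~M. Guozden, E.~A. Jagla and M.~Marder. Supersonic cracks in lattice models. \emph{Int. J. Fract.},
162:107--125, 2010.

\bibitem{Kessler} D.~A. Kessler. Steady-state cracks in viscoelastic lattice models II. \emph{Phys. Rev. E}, 61:2348,
2000.

\bibitem{KL} D.~A. Kessler and H.~Levine. Nonlinear lattice model of viscoelastic mode III fracture. \emph{Phys. Rev.
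E}, 63:016118, 2000.

\bibitem{LS} J.~Leray and J.~Schauder. Topologie et \'equations fonctionnelles. \emph{Ann. Sci. \'Ecole Norm. Sup.},
51:45--78, 1934.

\bibitem{LMN} M.~Lucia, C.~B. Muratov and M.~Novaga. Linear vs.\ nonlinear selection for the propagation speed of the
solutions of scalar reaction-diffusion equations invading an unstable equilibrium. \emph{Comm. Pure Appl. Math.},
57:616--636, 2004.

\bibitem{Marder} M.~Marder. Supersonic rupture of rubber. \emph{J. Mech. Phys. Solids}, 54:491--532, 2006.

\bibitem{MG} M.~Marder and S.~Gross. Origin of crack tip instabilities. \emph{J. Mech. Phys. Solids}, 43:1--48, 1995.

\bibitem{PDMS} P.~J. Petersan, R.~D. Deegan, M.~Marder and H.~L. Swinney. Cracks in rubber under tension exceed the
shear wave speed. \emph{Phys. Rev. Lett.}, 93:015504, 2004.

\bibitem{Qian} J.~Qian. A computer-assisted proof of one-cell snaking and lattice trapping for a nonlinear square
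lattice. arXiv:2611.33208, 2026.

\bibitem{Sl81} L.~I. Slepyan. Dynamics of a crack in a lattice. \emph{Sov. Phys. Dokl.}, 26:538--540, 1981.

\bibitem{Sl02} L.~I. Slepyan. \emph{Models and Phenomena in Fracture Mechanics}. Springer, 2002.

\bibitem{Stein} E.~M. Stein. \emph{Harmonic Analysis}. Princeton University Press, 1993.

\bibitem{WSF} M.~Wang, S.~Shi and J.~Fineberg. Tensile cracks can shatter classical speed limits. \emph{Science},
381:415--419, 2023.

\bibitem{Widder} D.~V. Widder. \emph{The Laplace Transform}. Princeton University Press, 1941.

\end{thebibliography}

\end{document}
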